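\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage{tikz}
\usepackage[breaklinks=true]{hyperref}

\newenvironment{proofof}[1]{\par\addvspace\topsep\noindent
{\bf Proof #1:} \ignorespaces}{\qed}

\begin{document}

\title{Drawing Partially Embedded Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Chan, Frati, Gutwenger, Lubiw, Mutzel and Schaefer proved that if a
straight-line planar drawing of a subgraph $H$ extends to a planar drawing of
a graph $G$, then it extends with at most $72|V(H)|$ bends per edge, and in
quadratic time once the embedding of $G$ is known. We give a short proof that
also lowers the bound to $48|V(H)|$. We triangulate the given drawing, lay $G$
over the triangulation so that any two edges cross at most $16$ times, and
straighten $G$ inside each triangle. The overlay comes from cutting each of
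the two graphs along a tree and running one vertically and the other
horizontally through a square. The same steps prove the companion theorem of
Chan et al.\ on simultaneously planar graphs.
\end{abstract}

\section{Introduction}

It often happens that part of a graph has already been drawn and may not be
moved, while the rest has still to be added without crossings. The new edges
may then be forced to bend, and one would like to know how often. Pach and
Wenger~\cite{PW} settled the case in which only vertices are fixed: a linear
number of bends per edge is always enough and is sometimes needed.

Once the fixed subgraph $H$ has edges, there may be no extension at all.
Angelini et al.~\cite{ABF} decide in linear time whether there is one, and if
so they find a suitable embedding of the whole graph $G$. Chan et
al.~\cite{CFG} showed how to turn that embedding into a drawing with at most
$72|V(H)|$ bends per edge. To our knowledge, theirs is the only published
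proof of a linear bound for arbitrary $H$. It adapts the Pach--Wenger
construction. The boundary components of a face are contracted, and the
resulting graph is made Hamiltonian and contracted again. The Hamiltonian
cycle, and then the other edges, are drawn along nested polygons around a
tree. Finally the contractions are undone, by local surgery and by rerouting
edges through two buffer zones.

We give a proof with no Hamiltonian augmentation, contractions, nested
polygons or distance estimates. If we triangulate the drawing of $H$, then an
edge of $G$ essentially has to bend only where it crosses the triangulation.
Bounding these crossings is a topological problem in which $G$ and the
triangulation play the same role, and it is solved by applying one
construction to each of them. Apart from triangulating, the only geometric
tool is the classical theorem on convex drawings, a version of which Chan et
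al.\ use too.

Chan et al.\ also treat \emph{simultaneous planarity}, where two graphs are to
be drawn, each without crossings, so that the drawings agree on a shared
subgraph. Our argument covers that problem with almost no further work.

\subsection{Realizability Results}

There are thus two tasks, and in both the embeddings are part of the input.

\begin{description}
\item[{\bf Partially embedded graphs.}] Complete a straight-line planar
drawing of a subgraph to a planar drawing of the whole graph, with few bends.
\item[{\bf Simultaneous planarity.}] Draw two planar graphs that agree on
their shared subgraph, with few bends and few crossings between the two.
\end{description}

\begin{theorem}[Realizing a Partially Embedded Graph]\label{thm:peg}
Let $\cal H$ be a straight-line planar drawing of an $h$-vertex subgraph $H$
of an $n$-vertex planar graph $G$, and let $\cal E$ be an embedding of $G$
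that extends the embedding of $\cal H$. Then $\cal H$ extends to a planar
drawing of $G$ that realizes $\cal E$ and has at most $48h$ bends per edge.
The drawing can be found in time $O(n(h+1))$, and hence in time $O(n^2)$.
\end{theorem}

\begin{theorem}[Realizing a Simultaneous Planar Embedding]\label{thm:sefe}
Let $G_1$ and $G_2$ have $n$ vertices in total and a shared subgraph $H$.
Given compatible embeddings of them, we can find in time $O(n^2)$ planar
drawings that realize these embeddings and coincide on $H$, such that a
private edge of $G_1$ and a private edge of $G_2$ cross at most $16$ times.
Either one of the following can be required as well:
\begin{enumerate}
\item[$(i)$] the edges of $H$ are straight, all other edges have at most $48n$
bends, and all vertices, bends and crossings are points of an
$O(n^2)\times O(n^2)$ grid;
\item[$(ii)$] the edges of $G_1$ are straight, and those of $G_2$ have at most
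$48|V(G_1)|$ bends.
\end{enumerate}
\end{theorem}

These are Theorems~1 and~2 of~\cite{CFG}, with $48$ in place of $72$ and $16$
in place of $24$. Chan et al.\ sketch a reduction of $72$ to $63$ in the first
theorem and ask for a smaller constant. A remark at the end of
Section~\ref{sec:peg} brings it down to~$40$.

\subsection{Related Work}

When $H$ has no edges and contains all $n$ vertices, the $120n$ bends per edge
of Pach and Wenger were reduced to $3n+2$ by Badent et al.~\cite{BDL}, and to
$2.5n+1$, with a simpler proof, by Schaefer~\cite{Sch}. Mchedlidze and
Urhausen~\cite{MU} obtain better bounds than ours when $H$ is connected and
induced. Deciding whether there is an extension with no bends is
NP-hard~\cite{Pat}, even for biconnected $H$ if the embedding of $G$ may be
chosen~\cite{ACD}.

The work closest to ours concerns simultaneous drawings. Letting one graph
choose the $x$-coordinates and the other the $y$-coordinates is an idea of
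Brass et al.~\cite{BCD} and of Erten and Kobourov~\cite{EK}. Matou\v{s}ek et
al.~\cite{MSTW} used it to redraw two systems of curves on a sphere with holes
with a constant number of crossings per pair. Frati, Hoffmann and
Kusters~\cite{FHK}, improving on~\cite{CFG,GHKR}, obtained simultaneous
drawings with six bends per edge and $16$ crossings per pair of edges. The
bound $16$ in our Lemma~\ref{lem:overlay} is therefore theirs, and our
triangular holes resemble their placement of a shared component on a quarter
circle. Both~\cite{MSTW} and~\cite{FHK} go through Hamiltonian augmentation,
contraction and expansion, and neither prescribes the geometry of a subgraph.
We do not use their results. Since bends are irrelevant in
Lemma~\ref{lem:overlay}, we can prove it directly.

The other ingredients are standard. Cutting along a tree and removing bigons
are basic operations on surfaces~\cite{FM,MT}, and spanning trees also
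underlie the constructions in~\cite{PW,Sch}. Turning crossings into vertices
and drawing the result with straight edges is used in~\cite{CFG,HJL}. What we
contribute is the reduction of Theorem~\ref{thm:peg} to an overlay with a
triangulation, and the direct construction of that overlay.

\subsection{Graph Drawing Terminology}

Input graphs are simple. The \emph{embedding} of a planar drawing of a
connected graph consists of its outer face and its \emph{rotation system}, the
clockwise order of the edges at each vertex. For a disconnected graph it also
records how the components are nested~\cite{JS}. Two planar drawings have the
same embedding exactly when an orientation-preserving homeomorphism of the
plane takes one to the other (see~\cite{MT}). A face is bounded by one or more
\emph{facial walks}; an isolated vertex counts as such a walk.

An embedding of a graph \emph{extends} the embedding it induces on a subgraph.
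Embeddings of two graphs are \emph{compatible} if they induce the same
embedding on the shared subgraph. All other vertices and edges are
\emph{private}.

A \emph{triangulation} is a straight-line planar drawing in which every face,
including the outer one, is bounded by three edges. If it has $k+3$ vertices,
then it has $3k$ inner edges and $2k+1$ inner faces. Running times count
arithmetic operations at unit cost.

\section{Partially Embedded Graphs}\label{sec:peg}

The proof of Theorem~\ref{thm:peg} has two steps. In
Section~\ref{sec:overlay} we lay $G$ over a triangulation with few crossings,
paying no attention to the shape of either. In Section~\ref{sec:straight} we
give the triangulation its shape back and draw $G$ with straight segments in
each triangle. Section~\ref{sec:proof} counts the bends.

Both steps take place in the following setting. We have a triangulation
$\Sigma$ with outer triangle $Z$, and a connected embedded graph $G$ whose
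outer face is also bounded by $Z$. They share a subgraph $H\supseteq Z$, and
their embeddings are compatible. A private edge of $G$ and a private edge of
$\Sigma$ count as different edges even if they have the same endpoints.

An \emph{overlay} is a pair of planar drawings of $G$ and $\Sigma$, by
arbitrary curves, that realize the two embeddings, coincide on $H$, and
otherwise meet only in finitely many proper crossings between private edges.
Turning the crossings into vertices gives its \emph{planarization}. The
algorithm represents an overlay by the rotation system of its planarization.

\subsection{Overlaying Two Graphs}\label{sec:overlay}

\begin{lemma}\label{lem:overlay}
There is an overlay in which any two edges cross at most $16$ times. It can be
computed in time $O(|V(G)|\cdot|V(\Sigma)|)$.
\end{lemma}

\begin{proof}
By compatibility we can draw $G$ and $\Sigma$ so that they coincide on $H$,
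with private edges intersecting arbitrarily for now. We treat each inner face
$F$ of $H$ separately. Remove from $F$ a thin neighborhood of its boundary,
which meets the private parts of the two graphs only in disjoint initial arcs
of edges. What remains is a sphere with holes $S$, with one hole for each
facial walk of $F$. The points at which edges enter $S$ are the \emph{ports}.
On the boundary of each hole we \emph{mark} one point that is not a port. We
shall redraw both graphs inside $S$, keeping the ports fixed.

\smallskip\noindent{\em Cutting along a tree.}
The edges of $G$ divide $S$ into regions. Draw a spanning tree of the dual
graph of these regions, and join each marked point to the node of its region.
This gives a tree $T$ that avoids the vertices of $G$, crosses each edge of
$G$ at most once, and touches each hole only at its marked point, which is a
leaf.

Cutting $S$ along $T$ leaves a disk $D$. The edges of $G$ meet the boundary of
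$D$ in \emph{terminals}: the ports of $G$, and a pair of \emph{twins} for each
point where an edge was cut. The boundary of $D$, read clockwise from just
before some hole, walks around $T$ and circles each hole once, starting at the
marked point and keeping the hole on its left. This orders the terminals and
the holes, and we call the order of the holes the \emph{$G$-order}. Note that
\begin{enumerate}
\item[(a)] the ports of one hole are consecutive among the terminals, and
\item[(b)] no two pairs of twins interleave,
\end{enumerate}
the latter because between the twins of a point $p$ the walk goes around one
component of $T-p$. Doing the same for $\Sigma$, with its own tree, gives a
second disk and the \emph{$\Sigma$-order} of the holes.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.62]
\fill[red!12] (0,-1.3) rectangle (6,0);
\fill[blue!12] (-1.3,0) rectangle (0,6);
\draw[gray] (0,0) rectangle (6,6);
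\node at (3,-0.65) {disk of $G$};
\node[rotate=90] at (-0.65,3) {disk of $\Sigma$};
\node at (0.45,5.62) {$Q$};
\foreach \x/\y in {0.5/2.5, 2.5/4.5, 4.5/0.5} {
  \filldraw[fill=gray!50] (\x,\y+1) -- (\x+1,\y) -- (\x+1,\y+1) -- cycle;
  \foreach \t in {0.2,0.6} {
    \draw[red,thick] (\x+\t,0) -- (\x+\t,\y+1-\t); }
  \foreach \t in {0.4,0.8} {
    \draw[blue,thick,densely dashed] (0,\y+1-\t) -- (\x+\t,\y+1-\t); }
}
\draw[red,thick] (2,0) -- (2,6) arc (180:0:1) -- (4,0);
\draw[red,thick] (4.25,0) -- (4.25,6) arc (180:0:0.75) -- (5.75,0);
\draw[blue,thick,densely dashed] (0,4) -- (6,4) arc (90:-90:1.9) -- (0,0.2);
\draw[blue,thick,densely dashed]
  (0,3.75) -- (6,3.75) arc (90:-90:0.75) -- (0,2.25);
\end{tikzpicture}
\caption{The overlay in a face with three holes (gray). The edges of $G$
(solid red) run vertically through $Q$, and those of $\Sigma$ (dashed blue)
horizontally. Semicircles reconnect the edges that were cut. The contents of
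the two disks are not shown.}
\label{fig:square}
\end{figure}

\smallskip\noindent{\em Arranging the holes.}
See Figure~\ref{fig:square}. In the interior of $Q=[0,1]^2$ place one small
axis-parallel square for each hole, with disjoint projections on both axes.
Arrange these squares in the $G$-order from left to right, and in the
$\Sigma$-order from top to bottom. From each of them remove the open triangle
above its descending diagonal. The plane, together with its point at infinity,
is now a sphere with as many holes as $S$. So we may identify it with $S$, by
an orientation-preserving homeomorphism under which each hole is its triangle,
its marked point is the upper right corner, and all its ports lie in the
interior of the diagonal. The walk around a hole then meets its ports from
left to right, which is also from top to bottom.

\smallskip\noindent{\em Redrawing.}
Give the terminals of $G$, in order, increasing $x$-coordinates in $(0,1)$. A
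port keeps its own coordinate, and a twin gets one outside the projections of
the small squares. This is possible by (a) and the arrangement of the holes.
Map $D$, with the part of $G$ in it, onto the rectangle $[0,1]\times[-1,0]$ by
an orientation-preserving homeomorphism that sends each terminal to its point
$(x,0)$. From there draw a vertical segment upwards: for a port, up to that
port, and for a twin, up to the top of $Q$. Join the upper ends of each pair
of twins by a semicircle above $Q$.

The segments enter no hole, and the semicircles are disjoint by (b). So we
have redrawn the part of $G$ in $S$ without crossings, with the same ports and
the same rotation at every vertex. The new drawing lies in the strip $0<x<1$.
Each edge meets $Q$ in at most four vertical segments, two for its ports and
two for its twins.

Redraw $\Sigma$ in the same way, with the construction turned clockwise by a
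right angle. Its disk lies to the left of $Q$, with the terminals in order
from top to bottom. Its drawing lies in the strip $0<y<1$, and each edge meets
$Q$ in at most four horizontal segments. The two strips intersect inside $Q$,
and no port belongs to both graphs. Hence the drawings meet only where a
vertical segment properly crosses a horizontal one, which happens at most
$4\cdot4$ times for a pair of edges. Both graphs are connected and have kept
their rotation systems and outer face, so they have kept their embeddings.

\smallskip\noindent{\em Running time.}
Only orders have to be computed. The order of the ports around a hole is read
from the rotation systems, putting the edges of $G$ first within each corner
of $F$. The regions, the trees and the orders of the terminals take linear
time. Whether a vertical and a horizontal segment cross is decided by
comparing ranks, and going through all pairs row by row lists the crossings in
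order along every segment. Over all faces there are
$O(|V(G)|\cdot|V(\Sigma)|)$ pairs. \qed
\end{proof}

\subsection{Straightening an Overlay}\label{sec:straight}

We use the convex drawing theorem in the following form.

\begin{lemma}[Convex drawings~\cite{Tut,Tho,CYN}]\label{lem:convex}
Let $Y$ be a connected simple plane graph whose outer face is bounded by a
cycle $C$. Let $C$ be drawn with straight edges as the boundary of a triangle,
possibly with further vertices on the sides. If no edge outside $C$ has both
endpoints on the same closed side, then this drawing extends, in linear time,
to a straight-line planar drawing of $Y$ with the same embedding.
\end{lemma}

\begin{proof}
If every inner face of $Y$ has three edges, this is a special case of
Thomassen's form~\cite{Tho} of Tutte's theorem~\cite{Tut}, with the algorithm
of Chiba, Yamanouchi and Nishizeki~\cite{CYN}. To reduce to that case, put
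into each inner face, with facial walk $w_1\dots w_k$, a new cycle
$x_1\dots x_k$. Join $x_i$ to $w_i$ and $w_{i+1}$ (indices modulo $k$), and
triangulate the inside of the new cycle. The graph stays simple and of linear
size, and no new edge joins two old vertices. \qed
\end{proof}

\begin{lemma}\label{lem:straight}
Any overlay can be turned, in time linear in the size of its planarization,
into one in which $\Sigma$ has its given straight-line drawing, no two edges
cross more often than before, and the edges of $G$ bend only at crossings. The
one exception is that an uncrossed private edge with both endpoints in $H$ may
bend once.
\end{lemma}

\begin{proof}
The crossings cut the private edges of $G$ into \emph{pieces}, each lying in
one face of $\Sigma$. Call a piece \emph{flat} if both its ends lie on the
same closed edge $f$ of $\Sigma$.

Suppose that some flat piece ends in a crossing, so that $f$ is private. The
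piece and the part of $f$ between its ends bound a disk within a face of
$\Sigma$. Replace that part of $f$ by a curve that follows the piece closely,
just outside the disk. This preserves both embeddings, removes all crossings
on the replaced part, including those at its ends, and creates none. Repeat
as long as possible. If we first number the crossings along each edge of
$\Sigma$, a step takes constant time per crossing removed, and only the pieces
merged in that step have to be tested again. So the total time is linear.

The flat pieces that remain are uncrossed edges with both endpoints in $H$.
Subdivide each of them once; now no piece is flat.

For an inner face $t$ of $\Sigma$, let $Y_t$ be the part of the planarization
inside $t$ and on its boundary. It is connected, because $G$ is connected and
contains $Z$. It is also simple. Indeed, a piece parallel to a boundary edge
would be flat; and since only one piece in $t$ ends at any given crossing, two
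parallel pieces would be parallel edges of $G$.

Now take the given drawing of $\Sigma$, and place the crossings along its
edges in their order. As no piece is flat, Lemma~\ref{lem:convex} draws each
$Y_t$ with straight edges in its triangle. Together these form a straight-line
drawing of the planarization with the same embedding. The edges of $G$ bend
only at crossings and at the subdivision vertices. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:peg}}\label{sec:proof}

Draw a triangle $Z$ around $\cal H$, and add it to both $H$ and $G$, so that
it encloses all of $G$ in the embedding. Make $G$ connected by adding edges,
within faces, between different components. Extend the drawing of $H$ to a
triangulation $\Sigma$ on the same $h+3$ vertices, in time
$O(h\log h)$~\cite{Chew}. It has $3h$ inner edges. Since $\cal E$ extends the
embedding of $\cal H$, the embeddings of $G$ and $\Sigma$ are compatible.

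Apply Lemma~\ref{lem:overlay} and then Lemma~\ref{lem:straight}, and delete
everything that was added. In time $O(n(h+1))$ we obtain a planar drawing of
$G$ that realizes $\cal E$ and extends $\cal H$. Each edge crosses $\Sigma$ at
most $16\cdot 3h$ times, so it has at most $48h$ bends. This includes the
exceptional edges, which have one bend and exist only if $h\ge2$. \qed

\medskip\noindent{\bf Remark.}
The same drawing has at most $40h$ bends per edge. In the proof of
Lemma~\ref{lem:overlay}, the edges of $\Sigma$ have at most $6h$ ports in
total. The trees for $\Sigma$ come from a forest on its $2h+1$ inner faces, so
they cut at most $2h$ edges and create at most $4h$ twins. There are thus at
most $10h$ horizontal segments, while an edge of $G$ has at most four vertical
ones.

\section{Simultaneous Planarity}

The lemmas allow $\Sigma$ to have private vertices, so we can let it contain
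all of $G_1$.

\begin{proofof}{of Theorem~\ref{thm:sefe}}
Take a straight-line drawing of $G_1$ that realizes its embedding, for
instance from Theorem~\ref{thm:peg} with $h=0$. Enclose it in a triangle $Z$
and extend it to a triangulation $\Sigma$ with $3|V(G_1)|$ inner edges. Add
$Z$ around $G_2$ and add edges to obtain a connected graph $G$, as in
Section~\ref{sec:proof}. Then $G$ and $\Sigma$ have compatible embeddings,
with shared subgraph $H\cup Z$. Lemmas~\ref{lem:overlay}
and~\ref{lem:straight} give, in time $O(n^2)$, an overlay in which $G_1$ is
straight, any two edges cross at most $16$ times, and each edge of $G_2$ has
at most $16\cdot3|V(G_1)|$ bends. Deleting what was added proves $(ii)$.

For $(i)$, consider the planarization of this overlay, including the
subdivision vertices. It has $O(n^2)$ vertices, and it is simple because we
have drawn it with straight edges. A connected simple plane graph with $N$
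vertices can be drawn in time $O(N)$ with straight edges on an
$O(N)\times O(N)$ grid, keeping its embedding~\cite{Schn}. Redraw the
planarization in this way, and delete what was added. The edges of $H$ are
neither crossed nor subdivided, so they are straight. Each of $G$ and $\Sigma$
has at most $3n$ edges outside $Z$, so every other edge has at most
$16\cdot 3n$ bends.
\end{proofof}

\section{Open Questions}

Two questions remain. The first is the best constant in
Theorem~\ref{thm:peg}. We have $40$ in general, while about $2.5$ suffices
when only vertex locations are prescribed~\cite{Sch}. Do the edges of $H$
really make the problem more expensive?

The second concerns Lemma~\ref{lem:overlay}. If $16$ can be replaced by $c$,
then Lemma~\ref{lem:straight} gives $3c|V(H)|$ bends per edge, and $c$
crossings per pair of edges in Theorem~\ref{thm:sefe}. The best lower bound we
know of for simultaneous drawings is two crossings per pair (see~\cite{CFG}).
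What is the smallest possible $c$?

\end{document}
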